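\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sft}{\mathsf{t}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Margulis lemma for spacetimes]{A Margulis lemma for spacetimes with timelike Ricci curvature bounded below}
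\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Lorentzian version of Gromov's conjecture on the generalized Margulis lemma, assuming global hyperbolicity and a lower bound on the timelike Ricci curvature. Consider a chain of chronological diamonds in the middle part of a larger diamond in dimension $n+1$. With a bounded number of exceptions, the loops in each member of the chain generate a virtually nilpotent subgroup of Hirsch length at most $n$ in the fundamental group of the larger diamond. The same holds, without exceptions, for balls of a uniform radius in the null distance of a canonical time function. The bound $n$ is sharp. We require no compactness of Cauchy hypersurfaces, no geodesic completeness, no sectional curvature bound, and no lower volume bound.

Consequences include a uniform bound on the first homology carried by a diamond, a logarithmic bound of optimal order on how often an observer can explore non-nilpotent topology, and linear expansion of extra dimensions with such topology.
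\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In all that follows, $(M,g)$ is a smooth, connected, globally hyperbolic spacetime of dimension $N=n+1\geq 2$ and signature $+,-,\dots,-$. Its volume measure is denoted by $\vol$ and its time separation function by $\tau$.

\subsection*{Background}
Gromov conjectured that a lower Ricci bound forces the fundamental group of a Riemannian manifold to be almost nilpotent at small scales \cite{gromov}. More precisely, there should be $\varepsilon=\varepsilon(n)>0$ such that on every complete $n$-manifold with $\Ric\geq-(n-1)$, the image of
\begin{align}\label{Eq:Riem}
\pi_1(B_\varepsilon(x))\longrightarrow\pi_1(B_1(x))
\end{align}
is virtually nilpotent. This statement is known as the \emph{generalized Margulis lemma}. After the work of Fukaya and Yamaguchi on sectional curvature \cite{fy} and of Cheeger and Colding on almost splitting \cite{cc}, it was proved in a strong form by Kapovitch and Wilking \cite{kw}. Breuillard, Green, and Tao derived it from their structure theorem for approximate groups \cite{bgt}. It is a basic tool in the study of collapse.

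In general relativity, the natural hypothesis is a lower bound on the Ricci curvature in timelike directions. It covers the strong energy condition with any cosmological constant, and in particular all vacuum solutions. The known restrictions on the fundamental group of a spacetime use more. The theorems of Gannon and Lee \cite{gannon,lee} assume an asymptotic structure, and that of Galloway and Ling \cite{gl} an expanding compact Cauchy hypersurface. Galloway, Khuri, and Woolgar \cite{gkw} impose curvature bounds on a spatial slice. Anderson \cite{anderson} and Lott \cite{lott} describe collapsing vacuum cosmologies under bounds on the full curvature tensor.

Two recent results come closer to Riemannian comparison theory. Minguzzi, Ohanyan, and Takahashi \cite{mot} proved Bartnik's splitting conjecture. Hence a timelike complete, spatially compact spacetime obeying the strong energy condition has virtually abelian fundamental group. This gives no information on a region of finite extent. Gigli, Graf, McCann, Ohanyan, Woolgar, and Zanardini \cite{almost} obtained an almost splitting theorem, but under a bound on the timelike \emph{sectional} curvature.

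\subsection*{Objective}
We ask whether a timelike Ricci bound alone yields a Margulis lemma, and we answer this affirmatively. We have not found the Lorentzian problem formulated in the literature, so finding a correct statement is part of the task.

The Riemannian arguments break down in three places. First, a spacetime has no balls, and a diamond of small height need not be small, since it may stretch along a long null geodesic. Second, a short Riemannian loop can be reversed and iterated, whereas a causal curve can be traversed only once and in one direction. Third, the timelike Bishop--Gromov inequality compares cones with a common vertex, but not diamonds.

\subsection*{Setting}
We write $\ll$ and $\leq$ for the chronological and causal relations, and set $I(x,y):=I^+(x)\cap I^-(y)$ and $J(x,y):=J^+(x)\cap J^-(y)$. By $\Ric\geq K$ we mean that $\Ric(v,v)\geq K\,g(v,v)$ for every timelike vector $v$.

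Let $K\leq 0$ and $D\geq 2$. Four points $p_-\ll p\leq q\ll q_+$ are called \emph{$(K,D)$-admissible} if
\begin{align}\label{Eq:Adm}
\tau(p_-,p)\geq 1,\qquad \tau(q,q_+)\geq 1,\qquad \tau(p_-,q_+)\leq D,
\end{align}
and if $\Ric\geq K$ on the diamond
\begin{align*}
U:=I(p_-,q_+).
\end{align*}
The four points need not lie on a geodesic. The set $U$ replaces the unit ball in \eqref{Eq:Riem}, and $J(p,q)$ is its middle part.

\begin{definition}\label{Def:AN}
A group is \emph{$(C,n)$-almost nilpotent} if it has a subgroup of index at most $C$ which, modulo a finite normal subgroup, is finitely generated and nilpotent of Hirsch length at most $n$.

A path-connected subset $B$ of a connected manifold $X$ is \emph{$C$-elementary in $X$} if the image of $\pi_1(B)\to\pi_1(X)$ is $(C,n)$-almost nilpotent. It is \emph{elementary in $X$} if this holds for some $C$.
\end{definition}

The Hirsch length of a finitely generated nilpotent group is the sum of the torsion-free ranks of the factors of its lower central series. Every $(C,n)$-almost nilpotent group is virtually nilpotent and has first Betti number at most $n$. The class of these groups is closed under subgroups and quotients.

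\subsection*{Contributions}
In the next three theorems, $p_-,p,q,q_+$ are $(K,D)$-admissible, and the constants $C$ and $\varepsilon>0$ depend only on $n$, $K$, and $D$.

$\blacktriangleright$ Our main result is a Margulis lemma phrased through the causal order. It makes no assumption on the size of the diamonds involved.

\begin{theorem}\label{Th:Chain}
Let $k\in\N$ and
\begin{align*}
p\leq x_1\ll y_1\leq x_2\ll y_2\leq\dots\leq x_k\ll y_k\leq q.
\end{align*}
Then all but at most $C$ of the diamonds $I(x_i,y_i)$ are $C$-elementary in $U$.
\end{theorem}

Applied to Minkowski cones, this recovers the Riemannian statement on \eqref{Eq:Riem} with the optimal bound $n$ on the Hirsch length, cf.~Example~\ref{Ex:Riem}. Neither of the two lower bounds in \eqref{Eq:Adm} can be dropped, cf.~Example~\ref{Ex:Sharp}.

$\blacktriangleright$ Theorem~\ref{Th:Chain} follows from a version which has the classical form. Let $\tilde U$ be the universal cover of $U$. For $x\in U$ and any lift $\tilde x\in\tilde U$, define
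\begin{align}\label{Eq:Time}
v(x):=\vol I^+(\tilde x),\qquad \sft(x):=-\frac{v(x)}{v(p)},
\end{align}
where the future is taken in $\tilde U$. We will see that $v$ is finite and that $\sft$ is a time function on $U$. It is the volume time of Geroch \cite{geroch}, computed on the cover and normalized so that $\sft(q)-\sft(p)<1$.

The associated \emph{null distance} of Sormani and Vega \cite{sv} between $x$ and $y$ is the infimum of $\sum_i|\sft(z_i)-\sft(z_{i-1})|$ over all finite sequences in $U$ from $x$ to $y$ whose consecutive members are causally related, in either order. Let $\hat B_\varepsilon(x)$ denote its open ball of radius $\varepsilon$ about $x$.

\begin{theorem}\label{Th:Ball}
For every $x\in J(p,q)$, the ball $\hat B_\varepsilon(x)$ is $C$-elementary in $U$.
\end{theorem}

$\blacktriangleright$ We also control the loops in the whole middle part. The second claim below corresponds to the bound of Gromov and Gallot on the first Betti number, see \cite{gromov}.

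\begin{theorem}\label{Th:Betti}
Suppose $p\ll q$. Then the image of $\pi_1(I(p,q))\to\pi_1(U)$ lies in a subgroup generated by one $(C,n)$-almost nilpotent subgroup and at most $C$ further elements. In particular, the map $H_1(I(p,q);\R)\to H_1(U;\R)$ has rank at most $n+C$.
\end{theorem}

$\blacktriangleright$ Under the strong energy condition $\Ric\geq0$, these results can be used at every scale. A timelike ray then passes through at most $O(\log t)$ consecutive nonelementary diamonds between the proper times $1$ and $t$, cf.~Corollary~\ref{Cor:Ray}. In global synchronous coordinates, every nonelementary compact submanifold of space has diameter at least $c(n)\,t$ at time $t$, cf.~Corollary~\ref{Cor:KK}. This applies to hyperbolic extra dimensions over a noncompact space, with no symmetry assumed.

$\blacktriangleright$ The proof has three parts. We first bound the volume of a diamond from below by the volume of sets in its future. The argument combines timelike measure contraction with De Giorgi's iteration \cite{degiorgi}. It rests on a symmetry: $\tau(\cdot,y)$ decreases along geodesics heading to $w$ at the same rate as $\tau(\cdot,w)$ decreases along geodesics heading to $y$.

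Next, we compare volumes in $U$ and $\tilde U$, as in Milnor's counting argument \cite{milnor}. This produces many large sets of deck transformations whose product is only polynomially larger than each factor. By \cite{bgt}, one of them generates an almost nilpotent group $G$.

Lastly, the future of any point over $J(p,q)$ defines a measure on $\pi_1(U)/G$ with an atom of definite mass. Loops near that point almost preserve this measure, so the atom has a finite orbit. Thus no causal curve ever has to be reversed or iterated.

Two refinements are not proved here. We do not remove the finite normal subgroup from Definition~\ref{Def:AN}, which \cite{kw} achieves in the Riemannian case. We also do not show that \emph{every} diamond of small height on a long maximizing geodesic is elementary. We obtain this outside boundedly many short time intervals, cf.~Corollary~\ref{Cor:Observer}.

\subsection*{Organization}
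Section~\ref{Sec:Prel} recalls what we need about coverings and measure contraction. Section~\ref{Sec:Vol} contains the volume estimate for diamonds, and Section~\ref{Sec:Groups} the group theory. The three theorems are proved in Section~\ref{Sec:Proof}. Applications and examples follow in Section~\ref{Sec:App}.

\section{Preliminaries}\label{Sec:Prel}

\subsection{Causality and coverings}
We refer to \cite{bee,minguzzi} for the following facts. By global hyperbolicity, $\leq$ is closed, causal diamonds are compact, $\tau$ is finite and continuous, and causally related points are joined by a maximizing geodesic. For $x\leq y\leq z$,
\begin{align*}
\tau(x,z)\geq\tau(x,y)+\tau(y,z).
\end{align*}
Each set $J^+(x)\setminus I^+(x)$ is negligible.

A nonempty diamond $I(x,y)$ is connected, since each of its points is joined within it to the part of $I^+(x)$ near $x$. It is open and causally convex. Hence it is a globally hyperbolic spacetime whose time separation is the restriction of $\tau$.

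The universal cover $\pi\colon\tilde M\to M$ is globally hyperbolic as well, because the preimage of a Cauchy hypersurface is a Cauchy hypersurface. Causal curves lift and project with the same length. In particular, $\tau(\tilde x,\tilde y)\leq\tau(\pi(\tilde x),\pi(\tilde y))$, and lifts of maximizing geodesics are maximizing. We identify $\pi_1(M)$ with the deck group $\Gamma$. Changing base points conjugates subgroups, which affects none of our claims.

\begin{lemma}\label{Le:Loops}
Let $O\subset\tilde M$ be a nonempty open set such that $\pi(O)$ is path-connected. Then, up to conjugation, the image of $\pi_1(\pi(O))\to\Gamma$ lies in the subgroup $H$ generated by $\{a\in\Gamma: aO\cap O\neq\emptyset\}$.
\end{lemma}

\begin{proof}
The open sets $aHO$, indexed by $aH\in\Gamma/H$, are pairwise disjoint and cover $\pi^{-1}(\pi(O))$. Hence the lift of a loop in $\pi(O)$ which starts at $z\in O$ stays in $HO$. If it ends at $az$, then $aO$ meets $HO$, so $a\in H$.
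\end{proof}

\subsection{Measure contraction}
The following hypothesis is in force until the end of Section~\ref{Sec:Vol}. It will later be applied to $U$ and $\tilde U$.

\begin{assumption}\label{Ass}
We have $\Ric\geq K$ on $M$ and $\tau\leq D$ on $M^2$.
\end{assumption}

In the geometric arguments, $c$ and $C$ denote positive constants that depend only on $n$, $K$, and $D$. Unless numbered, they may change from line to line.

A pair $z\ll w$ is \emph{regular} if it is joined by a unique maximizing geodesic along which $z$ and $w$ are not conjugate. We write this geodesic as $[z,w]_s$, where $s\in[0,1]$ is an affine parameter. Let $X_w(z)$ be its future-directed unit tangent at $z$.

The regular pairs form an open set on which $\tau$ is smooth, and $\tau$ is locally Lipschitz on $\{\tau>0\}$. For fixed $w$, almost every $z\in I^-(w)$ forms a regular pair with $w$, and the same holds with time reversed. If $(z,w)$ is regular, so is $([z,w]_s,w)$ for $s<1$. See \cite[Ch.~9]{bee}, \cite[Sec.~3]{mccann}, and \cite{tg}. At a regular pair, the first variation formula reads
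\begin{align}\label{Eq:Var}
\mathrm{d}_z\tau(z,w)=-g(X_w(z),\cdot).
\end{align}

The points $z$ for which $(z,w)$ is regular have polar coordinates $z=\exp_w(t\theta)$. Here $\theta$ is a past-directed unit timelike vector, and $t=\tau(z,w)$ is smaller than the cut time of $\theta$. Write $\mathrm{d}\!\vol=\jmath(t,\theta)\dd t\dd\theta$ in these coordinates. With $\kappa:=\sqrt{-K/n}$, the Raychaudhuri equation shows that $\jmath(t,\theta)/\sinh^n(\kappa t)$ is nonincreasing in $t$ \cite{tg}. If $K=0$, the denominator is replaced by $t^n$. As $t\leq D$, we obtain
\begin{align}\label{Eq:Polar}
\jmath(t,\theta)\leq C\,(t/t')^n\,\jmath(t',\theta)\qquad\text{for }0<t'\leq t.
\end{align}

Consequently, for $\lambda\in(0,1]$ the injective map $\exp_w(t\theta)\mapsto\exp_w(\lambda t\theta)$ has Jacobian at least $\lambda^N/C$. This and its time reversal give, for every Borel function $f\geq0$ and every $s\in(0,1)$,
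\begin{align}
\int_{I^-(w)}f([z,w]_s)\dd\!\vol(z)&\leq C_1\,(1-s)^{-N}\int_M f\dd\!\vol,\label{Eq:MC1}\\
\int_{I^+(z)}f([z,w]_s)\dd\!\vol(w)&\leq C_1\,s^{-N}\int_M f\dd\!\vol.\label{Eq:MC2}
\end{align}
These are smooth instances of the timelike measure-contraction property studied by Cavalletti and Mondino \cite{cm} and by Braun \cite{braun}. The curvature bound enters our three theorems only through \eqref{Eq:Polar}.

\section{Volume of diamonds}\label{Sec:Vol}

By \eqref{Eq:MC2}, contracting a set in the future of $y$ towards $x$ gives a set of controlled volume in $I^+(x)$. However, that set might miss $I^-(y)$ entirely. The next result overcomes this difficulty.

\begin{proposition}\label{Pr:Vol}
Let $x\ll y$ and $\omega>0$, and set $r:=\tau(x,y)$. Let $W\subset I^+(y)$ be a Borel set such that $\tau(x,w)-\tau(y,w)\leq\omega$ for every $w\in W$. Then
\begin{align*}
\vol I(x,y)\geq c\,\Big[\frac{r^2}{\omega}\Big]^N\vol W.
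\end{align*}
\end{proposition}

\begin{proof}
By exhaustion, we may assume $0<\vol W<\infty$. The reverse triangle inequality then gives $\omega\geq r$, whence $r^2/\omega\leq D$. Thus we may also assume
\begin{align}\label{Eq:Small}
2\,C_1\vol I(x,y)\leq 2^{-N}\vol W,
\end{align}
since otherwise the claim holds. For $\beta>0$, define the open set
\begin{align*}
E_\beta:=\{z\in M:\tau(x,z)>\beta,\ \tau(z,y)>\beta\}\subset I(x,y).
\end{align*}
For $w\in W$, set
\begin{align*}
k_w(z):=g(X_y(z),X_w(z))>0
\end{align*}
if $(z,y)$ and $(z,w)$ are both regular, and $k_w(z):=0$ otherwise. In the first three steps, we fix $\beta$ and $\delta>0$ with $\beta-\delta\geq r/8$.

\textbf{Step 1.} \textit{Integration along geodesics to $y$.} We claim that for every $w\in W$,
\begin{align}\label{Eq:Flux}
\int_{E_\beta}k_w\dd\!\vol\leq\frac{C\omega}{\delta}\vol E_{\beta-\delta}.
\end{align}

Consider a radial geodesic $z_t:=\exp_y(t\theta)$, restricted to times before its cut time, which meets $E_\beta$. We have $\tau(z_t,y)=t$, and $\tau(x,z_t)$ is nonincreasing in $t$. Hence $\{t:z_t\in E_\beta\}$ is an interval $(\beta,b)$ with $b\leq r$. Moreover, $z_t\in E_{\beta-\delta}$ for every $t\in(\beta-\delta,\beta)$.

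On $(\beta,b)$, the function $t\mapsto\tau(z_t,w)$ is nondecreasing with values between $\tau(y,w)$ and $\tau(x,w)$. Since $\dot z_t=-X_y(z_t)$, formula \eqref{Eq:Var} shows that its derivative equals $k_w(z_t)$ whenever $(z_t,w)$ is regular. Therefore,
\begin{align*}
\int_\beta^b k_w(z_t)\dd t\leq\omega.
\end{align*}
For $t'\in(\beta-\delta,\beta)$ and $t\in(\beta,b)$ we have $t/t'\leq8$, so $\jmath(t,\theta)\leq C\jmath(t',\theta)$ by \eqref{Eq:Polar}. It follows that
\begin{align*}
\int_\beta^b k_w(z_t)\,\jmath(t,\theta)\dd t\leq\frac{C\omega}{\delta}\int_{\beta-\delta}^\beta\jmath(t',\theta)\dd t'.
\end{align*}
Integrating over all such $\theta$ proves \eqref{Eq:Flux}.

\textbf{Step 2.} \textit{Few geodesics to $w$ leave quickly.} We claim that for every $w\in W$ and every $\rho\in(0,1/2]$,
\begin{align}\label{Eq:Leave}
\vol\{z\in E_{\beta+\delta}:[z,w]_\rho\notin E_\beta\}\leq\frac{C\rho\,\omega}{\delta^2}\vol E_{\beta-\delta}.
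\end{align}

Apply \eqref{Eq:MC1} to the indicator function of the negligible set of points in $I^-(y)$ which do not form a regular pair with $y$. By Fubini's theorem, for almost every $z\in E_{\beta+\delta}$ the pair $(z,w)$ is regular and $[z,w]_s$ avoids that set for almost every $s$.

Fix such a $z$ with $[z,w]_\rho\notin E_\beta$. Since $\tau(x,[z,w]_s)$ is nondecreasing in $s$, there is a first time $s_*\leq\rho$ at which
\begin{align*}
\varphi(s):=\tau([z,w]_s,y)
\end{align*}
equals $\beta$, and $[z,w]_s\in E_\beta$ for $s<s_*$. The function $\varphi$ is Lipschitz on $[0,s_*]$, and $\varphi(0)>\beta+\delta$. By \eqref{Eq:Var} and the symmetry of $g$,
\begin{align*}
-\varphi'(s)=\tau(z,w)\,k_w([z,w]_s)
\end{align*}
for almost every $s\in[0,s_*]$. We deduce
\begin{align*}
\delta\leq D\int_0^\rho(1_{E_\beta}\,k_w)([z,w]_s)\dd s.
\end{align*}
Now integrate over these $z$, and use \eqref{Eq:MC1} with $s\leq1/2$ and then \eqref{Eq:Flux}. This gives \eqref{Eq:Leave}.

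\textbf{Step 3.} \textit{Few geodesics stay.} By \eqref{Eq:MC2}, every $z\in E_{\beta+\delta}$ satisfies
\begin{align*}
\vol\{w\in W:[z,w]_\rho\in E_\beta\}\leq C_1\,\rho^{-N}\vol E_{\beta-\delta}.
\end{align*}
Suppose $E_{\beta-\delta}\neq\emptyset$, and choose
\begin{align*}
\rho:=\Big[\frac{2\,C_1\vol E_{\beta-\delta}}{\vol W}\Big]^{1/N},
\end{align*}
which is at most $1/2$ by \eqref{Eq:Small}. Then the pairs $(z,w)$ with $[z,w]_\rho\notin E_\beta$ make up at least half of $E_{\beta+\delta}\times W$ in measure. Integrating \eqref{Eq:Leave} over $W$, we obtain
\begin{align}\label{Eq:Rec}
\frac{\vol E_{\beta+\delta}}{\vol W}\leq\frac{C\omega}{\delta^2}\,\Big[\frac{\vol E_{\beta-\delta}}{\vol W}\Big]^{1+1/N}.
\end{align}

\textbf{Step 4.} \textit{Iteration.} For $j\geq0$, define
\begin{align*}
\alpha_j:=\frac r4-\frac{r}{2^{j+3}},\qquad m_j:=\Big[\frac{\omega}{r^2}\Big]^N\,\frac{\vol E_{\alpha_j}}{\vol W}.
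\end{align*}
Each $E_{\alpha_j}$ contains the open set $E_{r/4}$, which in turn contains the midpoint of a maximizing geodesic from $x$ to $y$. Hence $\inf_j m_j>0$.

With $\beta-\delta=\alpha_j$ and $\beta+\delta=\alpha_{j+1}$, inequality \eqref{Eq:Rec} becomes
\begin{align*}
m_{j+1}\leq C_2\,4^j\,m_j^{1+1/N}.
\end{align*}
If $C_2\,m_0^{1/N}\leq4^{-N}$, induction yields $m_j\leq4^{-Nj}\,m_0$ for every $j$, which is impossible. Thus $m_0\geq C_2^{-N}\,4^{-N^2}$. Since $E_{\alpha_0}\subset I(x,y)$, the claim follows.
\end{proof}

Taking $W:=I^+(y)$ and $\omega:=D$, and then reversing time, gives the following.

\begin{corollary}\label{Cor:Vol}
For all $x\ll y$,
\begin{align*}
\vol I^-(x)+\vol I^+(y)\leq C\,\tau(x,y)^{-2N}\vol I(x,y).
\end{align*}
In particular, the future and the past of every point have finite volume.
\end{corollary}

\begin{remark}
The averaging in Step 2 is in the spirit of the segment inequality of Cheeger and Colding \cite{cc}. The additional input is that the same function $k_w$ appears in Steps 1 and 2, which comes from the symmetry of $g$.
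\end{remark}

\section{Product sets of polynomial size}\label{Sec:Groups}

\subsection{Growth at one scale}
We use the following theorem of Breuillard, Green, and Tao \cite[Thm.~1.13]{bgt}.

\begin{theorem}\label{Th:BGT}
For every $d>0$ there are $k_0,b,s\in\N$ with the following property. Let $G$ be a group generated by a finite symmetric set $S$ containing $1$. Suppose $|S^k|\leq k^d\,|S|$ for some $k\geq k_0$. Then $G$ has a subgroup $G_0$ of index at most $b$ with a finite normal subgroup $H$ such that $G_0/H$ is nilpotent of step at most $s$.
\end{theorem}

We also need the optimal bound on the Hirsch length. Much finer results of this kind are due to Tessera and Tointon \cite{tt}. For completeness, we give a short derivation of the version used here.

\begin{lemma}\label{Le:Hirsch}
There are $k_1,b\in\N$, depending only on $n$, with the following property. Let $G$ be generated by a finite symmetric set $S$ containing $1$, and suppose $|S^k|\leq k^{n+1/2}\,|S|$ for some $k\geq k_1$. Then $G$ is $(b,n)$-almost nilpotent.
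\end{lemma}

\begin{proof}
Apply Theorem~\ref{Th:BGT} with $d:=n+1$. Let
\begin{align*}
G_0=N_1\supset N_2\supset\dots\supset N_{s+1}=H
\end{align*}
be the preimage of the lower central series of $G_0/H$. Set $V_j:=(N_j/N_{j+1})\otimes\R$, and let $\phi_j\colon N_j\to V_j$ be the natural homomorphism. We have to show $\sum_j\dim V_j\leq n$.

Every coset of $G_0$ meets $S^{b-1}$, so $S^{2b-1}\cap G_0$ generates $G_0$ by Schreier's lemma. The commutators of weight $j$ in these generators generate $N_j/N_{j+1}$. Hence there is $L\geq2$, depending only on $n$, such that $\phi_j(S^L\cap N_j)$ spans $V_j$ for every $j$.

For each $j$, choose $\dim V_j$ elements of $S^L\cap N_j$ whose images have a determinant of maximal absolute value. We say that they have \emph{level} $j$. Their images form a basis of $V_j$. By Cramer's rule, all coordinates of any element of $\phi_j(S^L\cap N_j)$ in this basis lie in $[-1,1]$.

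Suppose $\sum_j\dim V_j\geq n+1$. Select $n+1$ of the chosen elements, say $u_1,\dots,u_{n+1}$, ordered by nondecreasing level. Let $m:=\lfloor(k-1)/(2L(n+1))\rfloor$. For $e\in\{0,\dots,m-1\}^{n+1}$, set
\begin{align*}
a_e:=u_1^{2e_1}\cdots u_{n+1}^{2e_{n+1}}\in S^{k-1}.
\end{align*}
Given $e\neq e'$, let $j$ be the lowest level at which they differ. Then $a_e^{-1}a_{e'}\in N_j$, and its image under $\phi_j$ has a coordinate of absolute value at least $2$. Thus $a_e^{-1}a_{e'}\notin S^2$. The sets $a_eS\subset S^k$ are therefore pairwise disjoint, whence $|S^k|\geq m^{n+1}\,|S|$. This contradicts the hypothesis if $k_1$ is large.
\end{proof}

\subsection{Products of different sets}
In a spacetime, the loops available to an observer change with time. We thus have to replace the power $S^k$ by a product of unrelated sets. The reduction uses the symmetry sets of additive combinatorics \cite[Ch.~2]{tv}.

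\begin{lemma}\label{Le:Product}
For every $B\geq1$ there is $m_0=m_0(B,n)$ with the following property. Let $m\geq m_0$, and let $A_1,\dots,A_m$ be finite subsets of a group, each containing $1$, such that
\begin{align*}
|A_1A_2\cdots A_m|\leq B\,m^n\min_i|A_i|.
\end{align*}
Then some $A_j$ generates a $(b,n)$-almost nilpotent group, with $b$ from Lemma~\ref{Le:Hirsch}.
\end{lemma}

\begin{proof}
The sets $P_j:=A_j\cdots A_m$ decrease with $j$, and $|P_1|\leq B\,m^n\,|P_m|$. Hence there is $j<m$ such that
\begin{align*}
|P_j|\leq(1+\delta)\,|P_{j+1}|,\qquad\delta:=(B\,m^n)^{1/(m-1)}-1.
\end{align*}
Write $P:=P_{j+1}$ and $S:=A_j\cup A_j^{-1}$. The function $\|a\|:=|aP\setminus P|/|P|$ is subadditive and invariant under inversion. For $a\in A_j$ we have $aP\cup P\subset P_j$, so $\|a\|\leq\delta$.

Set $k:=\lfloor1/(2\delta)\rfloor$. Then $|aP\cap P|\geq|P|/2$ for every $a\in S^k$. On the other hand, the sum of $|aP\cap P|$ over the whole group equals $|P|^2$. Therefore,
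\begin{align*}
|S^k|\leq2\,|P|\leq2B\,m^n\,|S|.
\end{align*}
As $m\to\infty$, the number $k$ is of order $m/\log m$. For large $m_0$ we thus have $k\geq k_1$ and $2B\,m^n\leq k^{n+1/2}$, and Lemma~\ref{Le:Hirsch} applies.
\end{proof}

\section{The Margulis lemma}\label{Sec:Proof}

Fix $(K,D)$-admissible points $p_-,p,q,q_+$. Let $\pi\colon\tilde U\to U$ be the universal cover and $\Gamma$ its deck group. Both $U$ and $\tilde U$ satisfy Assumption~\ref{Ass}. In this section, all futures and pasts are taken in these two spacetimes.

Let $\gamma\colon[0,1)\to U$ be the initial part of a maximizing geodesic from $q$ to $q_+$, parametrized by proper time. Fix a lift $\tilde\gamma$, and set $\tilde q:=\tilde\gamma_0$. Choose a lift $\tilde p$ of $p$ with $\tilde p\leq\tilde q$. By Corollary~\ref{Cor:Vol}, the positive numbers
\begin{align*}
V:=\vol I^+(\gamma_{1/2}),\qquad\tilde V:=\vol I^+(\tilde\gamma_{1/2})
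\end{align*}
are finite.

The map $\pi$ sends $I^+(\tilde\gamma_{1/2})$ onto $I^+(\gamma_{1/2})$. Choose a Borel set $F\subset I^+(\tilde\gamma_{1/2})$ which is mapped bijectively onto $I^+(\gamma_{1/2})$. The translates $aF$, $a\in\Gamma$, are pairwise disjoint and have volume $V$.

\subsection{Volume time}

\begin{lemma}\label{Le:Time}
The function $\sft$ from \eqref{Eq:Time} is a time function on $U$. Moreover,
\begin{align}\label{Eq:Harnack}
\vol I^+(p)\leq C_3\,V,\qquad v(p)=\vol I^+(\tilde p)\leq C_3\,\tilde V.
\end{align}
\end{lemma}

\begin{proof}
Deck transformations are isometries preserving the time orientation, so $v$ is well defined. It is finite by Corollary~\ref{Cor:Vol}.

The first claim now follows from Geroch's argument \cite{geroch}. If $\tilde x_i\to\tilde x$, the indicator functions of $I^+(\tilde x_i)$ converge to that of $I^+(\tilde x)$ outside the negligible set $J^+(\tilde x)\setminus I^+(\tilde x)$. Eventually, they are dominated by the indicator function of the future of any fixed point of $I^-(\tilde x)$. Hence $v$ is continuous. If $\tilde x\leq\tilde y$ and $\tilde x\neq\tilde y$, the open set $I^+(\tilde x)\setminus J^+(\tilde y)$ is nonempty. Hence $v$ strictly decreases along future-directed causal curves.

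By \eqref{Eq:Adm}, there is $\tilde x\in\tilde U$ with $\tau(\tilde x,\tilde p)=1/2$. Note that $I(\tilde x,\tilde p)\subset I^-(\tilde\gamma_{1/2})$. Using Corollary~\ref{Cor:Vol} once in each time direction, we get
\begin{align*}
\vol I^+(\tilde p)\leq C\vol I(\tilde x,\tilde p)\leq C\vol I^-(\tilde\gamma_{1/2})\leq C\vol I(\tilde\gamma_{1/2},\tilde\gamma_{3/4})\leq C\,\tilde V.
\end{align*}
The same inequalities hold in $U$.
\end{proof}

\subsection{A large almost nilpotent subgroup}

\begin{proposition}\label{Pr:Subgroup}
There is a $(b,n)$-almost nilpotent subgroup $G\subset\Gamma$, where $b=b(n)$, such that
\begin{align*}
\vol\big(I^+(\tilde q)\cap GF\big)\geq c_0\,v(p)
\end{align*}
for a constant $c_0=c_0(n,K,D)>0$.
\end{proposition}

\begin{proof}
For $0\leq s<t\leq1/2$, define
\begin{align*}
A(s,t):=\{a\in\Gamma:\tilde\gamma_s\ll a\tilde\gamma_t\}.
\end{align*}
These sets contain $1$, and $A(s,t)\,A(t,u)\subset A(s,u)$ for $s<t<u$. In particular, they increase with the interval $[s,t]$.

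\textbf{Step 1.} \textit{Upper bound on the long interval.} For $a\in A(0,1/2)$ we have $aF\subset I^+(\tilde q)\subset I^+(\tilde p)$. By \eqref{Eq:Harnack},
\begin{align}\label{Eq:Upper}
|A(0,1/2)|\leq C_3\,\tilde V/V.
\end{align}

\textbf{Step 2.} \textit{Volumes of short diamonds.} Let $m\in\N$, to be fixed in Step 4. Set $\ell:=2m$ and $t_i:=i/(2\ell)$ for $0\leq i\leq\ell$. For $1\leq i\leq\ell$, write
\begin{align*}
I_i:=I(\gamma_{t_{i-1}},\gamma_{t_i}),\qquad\tilde I_i:=I(\tilde\gamma_{t_{i-1}},\tilde\gamma_{t_i}),\qquad A_i:=A(t_{i-1},t_i).
\end{align*}
The sets $I_i$ are pairwise disjoint subsets of $I^+(p)$. By \eqref{Eq:Harnack}, at least $3\ell/4$ indices satisfy
\begin{align}\label{Eq:Down}
\vol I_i\leq4\,C_3\,V/\ell.
\end{align}

On $I^+(\tilde\gamma_{1/2})$, consider the nonnegative functions
\begin{align*}
\omega_i(w):=\tau(\tilde\gamma_{t_{i-1}},w)-\tau(\tilde\gamma_{t_i},w).
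\end{align*}
Their sum telescopes and is at most $D$. Thus, for at least $3\ell/4$ indices the mean of $\omega_i$ is at most $4D/\ell$. For these indices, the set $W:=\{\omega_i\leq8D/\ell\}$ has volume at least $\tilde V/2$ by Markov's inequality. Proposition~\ref{Pr:Vol}, applied in $\tilde U$ with $r=1/(2\ell)$ and $\omega=8D/\ell$, gives
\begin{align}\label{Eq:Up}
\vol\tilde I_i\geq c\,\ell^{-N}\,\tilde V.
\end{align}
Hence there are indices $i_1<\dots<i_m$ which satisfy both \eqref{Eq:Down} and \eqref{Eq:Up}.

\textbf{Step 3.} \textit{Lower bound on short intervals.} Let $i$ be one of these indices. The local isometry $\pi$ maps $\tilde I_i$ into $I_i$. Therefore, some fiber of $\pi$ meets $\tilde I_i$ in at least $\vol\tilde I_i/\vol I_i$ points. If both $z$ and $az$ lie in $\tilde I_i$, then
\begin{align*}
\tilde\gamma_{t_{i-1}}\ll az\ll a\tilde\gamma_{t_i},
\end{align*}
so $a\in A_i$. Since $N-1=n$, we conclude that
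\begin{align}\label{Eq:Lower}
|A_i|\geq c\,m^{-n}\,\tilde V/V.
\end{align}

\textbf{Step 4.} \textit{Conclusion.} The product $A_{i_1}\cdots A_{i_m}$ lies in $A(0,1/2)$. By \eqref{Eq:Upper} and \eqref{Eq:Lower}, its factors satisfy the inequality in Lemma~\ref{Le:Product} with a constant $B=B(n,K,D)$ that is independent of $m$. We now fix $m:=m_0(B,n)$.

By that lemma, one of the factors, say $A_j$, generates a $(b,n)$-almost nilpotent group $G$. The set $A_jF$ lies in $I^+(\tilde q)\cap GF$. By \eqref{Eq:Lower} and \eqref{Eq:Harnack}, its volume is
\begin{align*}
|A_j|\,V\geq c\,m^{-n}\,\tilde V\geq c\,m^{-n}\,C_3^{-1}\,v(p).
\end{align*}
As $m$ depends only on $n$, $K$, and $D$, this is the claim.
\end{proof}

\subsection{Almost invariant measures}
Fix $G$ as in Proposition~\ref{Pr:Subgroup}. The sets $aGF$, indexed by $aG\in\Gamma/G$, are pairwise disjoint. To $z\in\tilde U$ we associate the finite measure on $\Gamma/G$ given by
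\begin{align*}
\mu_z[aG]:=\frac{\vol(I^+(z)\cap aGF)}{v(p)}.
\end{align*}
Let $\|\cdot\|_1$ denote the $\ell^1$-norm on $\Gamma/G$. The following properties are immediate from the definition and Proposition~\ref{Pr:Subgroup}.
\begin{enumerate}
\item[(a)] For every $a\in\Gamma$, we have $\mu_{az}=a_\sharp\mu_z$.
\item[(b)] If $z\leq z'$, then $\mu_z\geq\mu_{z'}$ and $\|\mu_z-\mu_{z'}\|_1\leq\sft(\pi(z'))-\sft(\pi(z))$.
\item[(c)] If $p\leq\pi(z)$, then $\|\mu_z\|_1\leq1$.
\item[(d)] If $z\leq\tilde q$, then $\mu_z[G]\geq c_0$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Th:Ball}]
Set $k:=\lceil2/c_0\rceil$ and $\varepsilon:=c_0/(4k)$. Given $x\in J(p,q)$, choose a lift $\tilde x\leq\tilde q$, and write $\mu:=\mu_{\tilde x}$.

\textbf{Step 1.} \textit{Loops in the ball almost preserve $\mu$.} Let $O\subset\tilde U$ be the ball of radius $\varepsilon$ about $\tilde x$ for the null distance of $\sft\circ\pi$. It is open, because $\sft$ is continuous and all points near a given $z$ lie in the future of a point of $I^-(z)$ close to $z$. Lifting and projecting piecewise causal curves shows $\pi(O)=\hat B_\varepsilon(x)$. These curves also show that $\hat B_\varepsilon(x)$ is path-connected.

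By (b), $\|\mu_z-\mu\|_1<\varepsilon$ for every $z\in O$. By (a), every $a\in\Gamma$ with $aO\cap O\neq\emptyset$ thus belongs to
\begin{align*}
S:=\{a\in\Gamma:\|a_\sharp\mu-\mu\|_1\leq2\varepsilon\}.
\end{align*}
This set is symmetric and contains $1$. In view of Lemma~\ref{Le:Loops}, it suffices to show that $\langle S\rangle$ is $(kb,n)$-almost nilpotent.

\textbf{Step 2.} \textit{The atom has a finite orbit.} Let $\xi\in\Gamma/G$ denote the coset $G$. For $a\in S^k$, the triangle inequality gives $\|a_\sharp\mu-\mu\|_1\leq2k\varepsilon=c_0/2$. By (d),
\begin{align*}
\mu[a\xi]\geq(a_\sharp\mu)[a\xi]-\frac{c_0}2=\mu[\xi]-\frac{c_0}2\geq\frac{c_0}2.
\end{align*}
Hence $|S^k\xi|\leq2/c_0\leq k$ by (c). Two consecutive members of the increasing sequence
\begin{align*}
\{\xi\}\subset S\xi\subset\dots\subset S^k\xi
\end{align*}
must therefore coincide. It follows that the orbit of $\xi$ under $\langle S\rangle$ has at most $k$ points. Its stabilizer $\langle S\rangle\cap G$ has index at most $k$ in $\langle S\rangle$, and it is $(b,n)$-almost nilpotent as a subgroup of $G$.
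\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Chain}]
The positive numbers $\sft(y_i)-\sft(x_i)$ sum to at most $\sft(q)-\sft(p)<1$. Thus fewer than $1/\varepsilon$ of them exceed $\varepsilon$. For all other indices, $I(x_i,y_i)\subset\hat B_\varepsilon(x_i)$, and Theorem~\ref{Th:Ball} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Betti}]
Set $A:=\{a\in\Gamma:\tilde p\ll a\tilde q\}$, and let $O$ be the union of the diamonds $I(\tilde p,a\tilde q)$ over $a\in A$. Then $O$ is open and $\pi(O)=I(p,q)$.

Suppose $z\in O\cap a'O$. Then $a'\tilde p\ll z\ll a\tilde q$ for some $a\in A$. Hence $a'^{-1}a\in A$, that is, $a'\in AA^{-1}$. By Lemma~\ref{Le:Loops}, the image of $\pi_1(I(p,q))$ lies in $\langle A\rangle$.

For $a\in A$, properties (a), (b), and (d) give
\begin{align*}
\mu_{\tilde p}[aG]\geq\mu_{a\tilde q}[aG]=\mu_{\tilde q}[G]\geq c_0.
\end{align*}
By (c), the set $A$ meets at most $1/c_0$ left cosets of $G$. Thus $\langle A\rangle$ lies in the group generated by $G$ and one representative of each of these cosets. The claim on homology follows since $G$ has first Betti number at most $n$.
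\end{proof}

\section{Applications and examples}\label{Sec:App}

\subsection{Observers}
In the first corollary, $C$ is the constant from Theorem~\ref{Th:Chain}.

\begin{corollary}\label{Cor:Observer}
Let $p_-,p,q,q_+$ be $(K,D)$-admissible, let $\eta\colon[0,L]\to J(p,q)$ be a future-directed timelike curve, and let $\rho>0$. Consider the set of all $t\in[\rho,L-\rho]$ such that $I(\eta_{t-\rho},\eta_{t+\rho})$ is not $C$-elementary in $U$. This set is covered by at most $C$ intervals of length $4\rho$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Th:Chain}, any collection of such times with mutual distances at least $2\rho$ has at most $C$ members. Center the intervals at a maximal collection.
\end{proof}

A \emph{timelike ray} is a curve $\gamma\colon[0,\infty)\to M$ with $\tau(\gamma_s,\gamma_t)=t-s$ for all $s<t$.

\begin{corollary}\label{Cor:Ray}
Assume $\Ric\geq0$, and let $\gamma$ be a timelike ray. Let $0<s_1<t_1\leq s_2<\dots\leq s_k<t_k$, and suppose that no diamond $I(\gamma_{s_i},\gamma_{t_i})$ is elementary in $M$. Then
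\begin{align*}
k\leq C(n)\,\big[1+\log(t_k/s_1)\big].
\end{align*}
\end{corollary}

\begin{proof}
For every $T>0$, the points $\gamma_0,\gamma_T,\gamma_{2T},\gamma_{3T}$ are $(0,3)$-admissible for the metric $T^{-2}g$. By Theorem~\ref{Th:Chain}, at most $C(n)$ of the intervals $[s_i,t_i]$ lie in $[T,2T]$. At most one of them contains $2T$ in its interior. It remains to sum over all $T=2^js_1\leq t_k$ with $j\geq0$.
\end{proof}

\subsection{Cosmological topology}
The next statement applies, for instance, to $\Sigma=\R^3\times Y$ with $Y$ a closed hyperbolic manifold.

\begin{corollary}\label{Cor:KK}
Assume $\Ric\geq0$, and suppose that $M=(0,\infty)\times\Sigma$ with $g=\mathrm{d}t^2-h_t$. Let $Y\subset\Sigma$ be a compact connected submanifold which is not elementary in $\Sigma$. Then its intrinsic diameter satisfies
\begin{align*}
\diam(Y,h_t)\geq c(n)\,t\qquad\text{for every }t>0.
\end{align*}
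\end{corollary}

\begin{proof}
Let $\chi:=\partial_th_t/2$ and $\vartheta:=\tr\chi$. Along each $t$-line, the Raychaudhuri equation gives
\begin{align*}
\partial_t\vartheta\leq-|\chi|^2\leq-\vartheta^2/n.
\end{align*}
Since $\vartheta$ is finite on $(0,\infty)$, this forces $0\leq\vartheta\leq n/t$. Hence $\int_t^{2t}|\chi|^2\dd s\leq n/t$, and thus $\int_t^{2t}|\chi|\dd s\leq\sqrt n$. Consequently, $h_s\leq\mathrm{e}^{2\sqrt n}\,h_t$ for every $s\in[t,2t]$.

Fix $t>0$ and $y\in Y$, and set $\rho:=2\,\mathrm{e}^{\sqrt n}\diam(Y,h_t)$. Whenever $[s-\rho,s+\rho]\subset[t,2t]$, the previous bound shows
\begin{align*}
\{s\}\times Y\subset I((s-\rho,y),(s+\rho,y)).
\end{align*}
We obtain a chain of $\lfloor t/(2\rho)\rfloor$ nonelementary diamonds between $(t,y)$ and $(2t,y)$. The points over $y$ at the times $t/2$, $t$, $2t$, and $5t/2$ are $(0,4)$-admissible for $4t^{-2}g$. Theorem~\ref{Th:Chain} yields $\lfloor t/(2\rho)\rfloor\leq C(n)$.
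\end{proof}

\begin{remark}
The inclusion of a Cauchy hypersurface into $M$ is a homotopy equivalence. Hence, if $I(p,q)$ contains a Cauchy hypersurface for some $(K,D)$-admissible points, Theorem~\ref{Th:Betti} gives $b_1(M)\leq n+C$. If more than $C$ diamonds of a chain as in Theorem~\ref{Th:Chain} contain one, then $\pi_1(M)$ is $(C,n)$-almost nilpotent and $b_1(M)\leq n$.
\end{remark}

\subsection{Minkowski cones}
Let $(X,h)$ be a complete Riemannian $n$-manifold with $\Ric_h\geq-(n-1)\,h$. Its Minkowski cone
\begin{align*}
M:=(0,\infty)\times X,\qquad g:=\mathrm{d}t^2-t^2\,h
\end{align*}
is globally hyperbolic and satisfies $\Ric\geq0$. We have $(s,x)\ll(t,y)$ if and only if $\mathrm{dist}_h(x,y)<\log(t/s)$. Hence the diamond $I((s,x),(\mathrm{e}^{2\rho}s,x))$ deformation retracts onto $\{\mathrm{e}^\rho s\}\times B_\rho(x)$.

\begin{example}\label{Ex:Riem}
The points over $x\in X$ at the times $1$, $2$, $6$, and $\mathrm{e}^2$ are $(0,7)$-admissible, and the corresponding set $U$ retracts onto a copy of $B_1(x)$. Between the times $2$ and $6$, there is a chain of $\lfloor(\log3)/(2\rho)\rfloor$ diamonds, each of which retracts onto a copy of $B_\rho(x)$. If $\rho=\rho(n)$ is small, one of them is $C$-elementary in $U$ by Theorem~\ref{Th:Chain}. Thus the image of $\pi_1(B_\rho(x))\to\pi_1(B_1(x))$ is $(C,n)$-almost nilpotent, which is the Riemannian Margulis lemma.

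Taking for $X$ a flat torus of small diameter, this image is $\Z^n$. So the bound on the Hirsch length cannot be lowered.
\end{example}

\begin{example}\label{Ex:Sharp}
Let $n\geq2$, and let $X$ be closed and hyperbolic. Then $M$ is flat. For $\rho>\diam X$, each of the diamonds
\begin{align*}
I((\mathrm{e}^{2j\rho},x),(\mathrm{e}^{2(j+1)\rho},x)),\qquad j\in\Z,
\end{align*}
contains a Cauchy hypersurface and is therefore not elementary. Thus the logarithmic order in Corollary~\ref{Cor:Ray} is optimal. As $j\to-\infty$, arbitrarily many of these diamonds fit into a bounded amount of proper time. Hence the lower bound on $\tau(p_-,p)$ cannot be omitted from Theorem~\ref{Th:Chain}. Reversing time shows the same for $\tau(q,q_+)$.
\end{example}

\end{document}
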